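# The least favorable dependence for the false discovery proportion of Gaussian tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lehmann–Romano procedures for the $k$-FWER and the $\gamma$-FDP, and their extensions to the $\gamma$-kFDP, have critical values proportional to the level $\alpha$. They are known to be conservative, but not how much of this is forced by dependence. We answer this question for normal statistics whose unknown correlation matrix may have any rank and sign pattern. Suppose the threshold tends to zero and each statistic has few near copies compared with the expected number of false rejections. We show that every nonzero limit law of the number of false rejections, divided by its mean, is that of $\exp f(\xi)$ with $f$ convex and $\xi$ standard normal. Consequently, the factor $\alpha$ can be replaced by $\exp(-z_\alpha^2/2)$ and by nothing larger, with equicorrelation least favorable for one-sided tests. At $\alpha=0.05$ the critical values grow by a factor of 5.2. The gain applies to the $k$-FWER, to the $\gamma$-kFDP when there are $O(k)$ false nulls, and to the $\gamma$-FDP when the false null $p$-values are independent of the true ones. When the false nulls outnumber $k$ polynomially and their $p$-values are unrestricted, the factor $\alpha$ cannot be increased, even under vanishing correlations. A lower bound on the smallest eigenvalue yields explicit finite-sample procedures.

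## 1. Introduction

When many hypotheses are tested, a few false rejections can usually be tolerated. This has led to three error rates: the probability of $k$ or more false rejections ($k$-FWER), the probability that the false discovery proportion exceeds $\gamma$ ($\gamma$-FDP), and the probability that both occur ($\gamma$-kFDP). Lehmann and Romano (2005) and Romano and Shaikh (2006) gave procedures for the first two. Guo, He and Sarkar (2014) introduced the third and enlarged the class of procedures valid under dependence.

These procedures pay heavily for dependence. To allow fewer than $k$ false rejections among $n$ tests, they use a threshold of about $\alpha k/n$. Under independence, almost $k/n$ would do when $k$ is large. The factor $\alpha$ comes from Markov's inequality, which is nearly attained when the statistics come in blocks of $k$ identical copies. Guo, He and Sarkar observed that their procedures remain conservative. They left open the distribution of the FDP under dependence, and how the benefit of $k>1$ depends on the correlations.

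Existing work approaches that distribution in three ways. One computes variances [Owen (2005), Efron (2007)], but the variance of the normalized count diverges in the tail already under fixed equicorrelation. Another assumes or estimates a structure, such as equicorrelation or a factor model [Delattre and Roquain (2011), Fan, Han and Gu (2012), Azriel and Schwartzman (2015)]. A third takes the joint null law as known [Delattre and Roquain (2015)].

Recent results cover arbitrary Gaussian correlation. Dobriban (2026) and Lei (2026) showed that the procedure of Benjamini and Hochberg (1995), hereafter BH, can exceed its nominal false discovery rate. Zhang (2026) proved the two-sided Simes inequality at small levels in fixed dimension and for sparse covariances. Wei (2026) proved it in general up to a factor $e$, and deduced that BH at level $q$ has $\Pr(\mathrm{FDP}\ge\gamma)\le eq/\gamma$ for two-sided tests. These Simes bounds are all of Markov order.

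We show that the truth is much smaller once large groups of near copies are excluded, and we find its exact asymptotic value. The probability that the number of false rejections reaches $1/\beta$ times its mean is asymptotically at most
$$\Psi(\beta)=\bar\Phi\big(\sqrt{2\log(1/\beta)}\big),\qquad 0<\beta<1,$$
in place of Markov's $\beta$, and this value is attained. No factor structure, mixing condition or positive dependence is assumed.

The inequality $\Pr(X\ge1/\beta)\le\Psi(\beta)$ is known when $X$ is a log-convex function of a Gaussian vector with mean one [Gozlan et al. (2017); see also Eldan and Lee (2018)]. A count of exceedances is not such a function. Our main step shows that it behaves like one in the limit, whatever the correlation matrix.

Section 2 fixes the notation and Section 3 contains the results. Section 4 gives numerical comparisons, and Section 5 states what remains open. The lemmas are proved in the Appendix.

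## 2. Preliminaries

There are $n$ hypotheses, $n_0$ true and $n_1=n-n_0$ false, with ordered $p$-values $P_{(1)}\le\dots\le P_{(n)}$. Given critical values $\alpha_1\le\dots\le\alpha_n$, the stepup procedure lets $R$ be the largest $i$ with $P_{(i)}\le\alpha_i$. The stepdown procedure lets $R$ be the largest $i$ with $P_{(j)}\le\alpha_j$ for all $j\le i$. In both cases $R=0$ if there is no such $i$. Otherwise, exactly the $R$ hypotheses with $p$-values at most $\alpha_R$ are rejected.

Let $V$ be the number of false rejections. For $0\le\gamma<1$ and $1\le k\le n$, put $g(i)=\max\{\lfloor\gamma i\rfloor+1,k\}$. Then
$$\gamma\text{-kFDP}=\Pr(V\ge k,\ V>\gamma R)=\Pr\{V\ge g(R)\}.$$
The case $k=1$ is the $\gamma$-FDP, and the case $\gamma=0$ is the $k$-FWER. We study the critical values
$$\alpha_i(\beta)=\frac{\beta g(i)}{n+g(i)-\max(i,k)},\qquad 0<\beta<1,\tag{1}$$
which satisfy $\beta g(i)/n\le\alpha_i(\beta)\le\beta$. With $\beta=\alpha$, they are the Lehmann–Romano constants in the two special cases.

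Write $\phi$, $\Phi$ and $\bar\Phi=1-\Phi$ for the standard normal density, distribution function and tail, and put $z_\alpha=\bar\Phi^{-1}(\alpha)$. Throughout, $\xi$ is standard normal, $\xi_+=\max(\xi,0)$, and $\Pi$ is an independent Poisson process of unit rate. For $\alpha<1/2$, the solution of $\Psi(\beta)=\alpha$ is
$$\beta^*(\alpha)=\exp(-z_\alpha^2/2).$$

The following assumption is made throughout.

**Assumption 1.** The true null statistics $Z_1,\dots,Z_{n_0}$ are jointly normal with standard normal marginals and correlation matrix $\Sigma=(\rho_{jl})$, possibly singular. Their $p$-values are either all one-sided, $\widehat P_j=\bar\Phi(Z_j)$, or all two-sided, $\widehat P_j=2\bar\Phi(|Z_j|)$.

Unless stated otherwise, the false null $p$-values are arbitrary and may depend on the $Z_j$ in any way. Let $z(t)$ be the cutoff for level $t$, that is, $\bar\Phi^{-1}(t)$ or $\bar\Phi^{-1}(t/2)$. Define
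$$V(t)=\#\{j:\widehat P_j\le t\},\qquad N(t)=\frac{V(t)}{n_0t},\qquad D(\rho)=\max_j\#\{l:|\rho_{jl}|>\rho\}.$$
Thus $D(\rho)\ge1$ counts near copies. Limits are taken along sequences of testing problems, with $\rho\in[0,1)$ fixed and as close to one as desired.

**Remark 2.1.** Adjoining independent null statistics increases $V(t)$. It changes neither $D(\rho)$ nor the smallest eigenvalue of $\Sigma$. In upper bounds for $V(t)$ we may therefore take $n_0=n$.

**Remark 2.2.** The proof of Theorem 3.1 of Guo, He and Sarkar (2014) shows that both procedures based on (1) have $\gamma$-kFDP at most $\beta$ whenever the null $p$-values satisfy Simes' inequality. This covers one-sided tests with nonnegative correlations [Benjamini and Yekutieli (2001)].

## 3. Main results

We consider two kinds of information about $\Sigma$: a bound on the number of large pairwise correlations, and a bound on the smallest eigenvalue.

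### 3.1. Procedures based on pairwise correlations

#### 3.1.1. The number of false rejections

Write $Z_j=\langle v_j,G\rangle$, where $G$ is a standard Gaussian vector and the $v_j$ are unit vectors. For two-sided tests, replace the list of the $v_j$ by the list of all $\pm v_j$. In either case, $V(t)$ counts the members of the list with $\langle v_j,G\rangle\ge z$, where $z=z(t)$. Each member has inner product above $\rho$ with at most $D(\rho)$ members. Put
$$\mu=n_0t,\qquad X_j=z(\langle v_j,G\rangle-z),\qquad \eta(h)=\frac1\mu\sum_jh(X_j).$$
Then $N(t)=\eta(1_{[0,\infty)})$. The random measure $\eta$ has mean density
$$\frac{\phi(z)}{z\bar\Phi(z)}\,e^{-x-x^2/(2z^2)}.\tag{2}$$
This is at most $2e^{-x}$ for $z\ge1$, and it tends to $e^{-x}$ as $z\to\infty$.

The first lemma is the key step. It says that $\eta$ itself, and not only its mean, has an exponential shape. Dependence can change only its height.

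**Lemma 3.1.** *Suppose $t\to0$ and $n_0t/D(\rho)\to\infty$. For every Borel function $h$ with $\int|h(x)|e^{-x}dx<\infty$,*
$$\eta(h)-N(t)\int h(x)e^{-x}dx\to0\quad\text{in probability}.$$

For a random variable $X$, let $X^*(x)=\inf\{s:\Pr(X\le s)\ge\Phi(x)\}$. This function is nondecreasing, and $X^*(\xi)$ has the law of $X$. The next lemma is known; see Paouris and Valettas (2018) and Gozlan et al. (2017).

**Lemma 3.2.** *(a) If $X$ is a finite convex function of a standard Gaussian vector, then $X^*$ is convex.*

*(b) If $f$ is convex and nondecreasing on $\mathbb R$ and $Ee^{f(\xi)}\le1$, then $f(x)\le x_+^2/2$ for all $x$.*

**Theorem 3.1.** *Suppose $t\to0$ and $n_0t/D(\rho)\to\infty$.*

*(i) For every $L>1$, $\sup_{1/L\le s\le L}|N(st)-N(t)|\to0$ in probability.*

*(ii) If $N(t)\to\Lambda$ in distribution along a subsequence, then either $\Lambda=0$ almost surely, or $\Lambda$ has the law of $e^{f(\xi)}$ for a finite, convex, nondecreasing $f$ with $Ee^{f(\xi)}\le1$.*

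*(iii) For $0<\beta<1$, $\limsup\Pr\{N(t)\ge1/\beta\}\le\Psi(\beta)$.*

**Proof.** Since $EN(t)=1$, the variables $N(t)$ are tight. By Lemma 3.1, $\eta(1_{[x,\infty)})-e^{-x}N(t)\to0$ in probability for each $x$. Monotonicity in $x$ and tightness make this uniform on bounded intervals. Now $sN(st)=\eta(1_{[x_s,\infty)})$ with $x_s=z\{z(st)-z\}$. By Mills' ratio, $x_s\to-\log s$ uniformly on $[1/L,L]$. This proves (i).

For (ii), fix an integer $p\ge1$ and let
$$H_p=\frac1{\mu\,p!}\sum_j(X_j)_+^p .$$
Since $\int_0^\infty x^pe^{-x}dx=p!$, Lemma 3.1 gives $H_p-N(t)\to0$ in probability. Hence $H_p\to\Lambda$ in distribution along the subsequence.

The variable $H_p^{1/p}$ is a multiple of the $\ell_p$ norm of the positive part of an affine function of $G$. It is therefore convex in $G$, and $(H_p^*)^{1/p}$ is convex by Lemma 3.2(a). Quantile functions converge at continuity points of the limit. So the monotone function $(\Lambda^*)^{1/p}$ is convex on a dense set, and hence on $\mathbb R$. This holds for every $p$.

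If $\Lambda^*(x_0)=0$ for some $x_0$, convexity gives $\Lambda^*(x)\le2^{-p}\Lambda^*(2x-x_0)$ for all $x$ and $p$. Then $\Lambda=0$. Otherwise,
$$f=\log\Lambda^*=\lim_{p\to\infty}p\{(\Lambda^*)^{1/p}-1\}$$
is finite, convex and nondecreasing. Fatou's lemma gives $E\Lambda\le1$, which proves (ii).

By Lemma 3.2(b), every such limit satisfies $\Pr(\Lambda\ge1/\beta)\le\Pr(e^{\xi_+^2/2}\ge1/\beta)=\Psi(\beta)$. Part (iii) follows from tightness and the portmanteau theorem. ∎

**Remark 3.1.** Convex functionals of Gaussian exceedances are also the tool of Wei (2026), who uses a version of $H_1$ and loses a factor $e$ in returning to the count. Lemma 3.1 removes that loss for every $p$. Letting $p\to\infty$ then yields log-convexity.

**Remark 3.2.** Theorem 3.1 describes the FDP of BH at level $q$, for which $\mathrm{FDP}=q(n_0/n)N(qR/n)$ when $R>0$. Suppose $n_1=o(n)$ and $D(\rho)=o(n_1)$. On the event $A_L=\{n_1/L\le R\le Ln_1\}$, part (i) gives $\mathrm{FDP}=qN(n_1/n)+o_P(1)$. Hence
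$$\limsup\Pr(\mathrm{FDP}>\gamma,\ A_L)\le\Psi(q/\gamma)<1/2\qquad(\gamma>q).$$
When $A_L$ has probability tending to one, BH thus controls the median of the FDP asymptotically.

#### 3.1.2. Control of the error rates

Lower bounds will come from factor models with small loadings. Fix a list $a_1,\dots,a_T$ of vectors in $\mathbb R^d$. For two-sided tests, require the list to be symmetric under $a\mapsto-a$. Divide the true nulls into $T$ groups whose sizes differ by at most one. In group $\tau$, set
$$Z_j=\frac{\langle a_\tau,W\rangle}{\zeta}+\Big(1-\frac{|a_\tau|^2}{\zeta^2}\Big)^{1/2}\varepsilon_j,\tag{3}$$
where $W\sim N_d(0,I)$ and the $\varepsilon_j\sim N(0,1)$ are independent. All correlations between distinct statistics are $O(\zeta^{-2})$.

Let $\zeta,n_0\to\infty$ and $z(t)=\theta\zeta$, with $\theta>0$ fixed. Mills' ratio gives, for every value of $W$,
$$E\{N(t)\mid W\}\to M(\theta):=\frac1T\sum_\tau\exp\{\theta\langle a_\tau,W\rangle-\theta^2|a_\tau|^2/2\}.\tag{4}$$
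The conditional variance is at most $E\{N(t)\mid W\}/(n_0t)$. So $N(t)\to M(\theta)$ in probability if $n_0t\to\infty$. The case $T=1$ is equicorrelation, whose lognormal limit goes back to Mittal and Ylvisaker (1975).

**Lemma 3.3.** *Let $a>0$, $J\ge1$ and $0<\theta_0<1$. Put $S_j=\sum_{i\le j}(a\xi_i-a^2/2)$, with independent standard normal $\xi_i$. One can choose $\theta_0<\theta_1<\dots<\theta_J<1$ and a list of vectors so that $(M(\theta_1),\dots,M(\theta_J))$ is arbitrarily close in law to $(e^{S_1},\dots,e^{S_J})$. The list can be taken to have nonnegative entries, or to be symmetric.*

**Assumption 2.** $k/n\to0$, and $D(\rho)/k\to0$ for some $\rho<1$.

**Theorem 3.2.** *Let Assumption 2 hold, and fix $\beta\in(0,1)$ and $\gamma\in[0,1)$.*

*(a) The single-step procedure with threshold $\beta k/n$ has $\limsup k\text{-FWER}\le\Psi(\beta)$.*

*(b) If $n_1=O(k)$, every stepdown procedure with critical values at most $\alpha_i(\beta)$ has $\limsup\gamma\text{-kFDP}\le\Psi(\beta)$.*

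*(c) Both bounds are attained, with critical values (1) in (b), by models with $n_1=0$ and $\max_{j\ne l}|\rho_{jl}|\to0$. For one-sided tests, equicorrelated models attain them.*

*Thus, for $\alpha<1/2$, these procedures control their error rates asymptotically at level $\alpha$ over this class if and only if $\beta\le\beta^*(\alpha)$.*

**Proof.** Put $t=\beta k/n$. Part (a) is Theorem 3.1(iii), together with Remark 2.1.

For (b), let $V_i$ be the number of true nulls among the $i$ smallest $p$-values. If $V\ge g(R)$, there is a smallest $i\le R$ with $V_i\ge g(i)$. By minimality,
$$i-1-n_1\le V_{i-1}\le\gamma(i-1)+k-1.$$
Hence $k\le g(i)\le i\le I$, where $I=1+(n_1+k)/(1-\gamma)=O(k)$. The procedure passes step $i$, so $V(\alpha_i(\beta))\ge g(i)$.

There is a constant $L$ such that all these $\alpha_i(\beta)$ lie in $[t,Lt]$, and $\alpha_i(\beta)\le\beta g(i)/(n-I)$. After adjoining null statistics as in Remark 2.1, an error therefore implies
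$$\sup_{1\le s\le L}N(st)\ge(1-I/n)/\beta.$$
Parts (i) and (iii) of Theorem 3.1 and the continuity of $\Psi$ prove (b).

For (c), take $n_1=0$. Both procedures then err exactly when $N(t)\ge1/\beta$. Let $a^2=2\log(1/\beta)$. For one-sided tests with common correlation $a^2/z(t)^2$, (4) gives $N(t)\to e^{a\xi-a^2/2}$. This limit exceeds $1/\beta$ with probability $\bar\Phi(a)=\Psi(\beta)$. For two-sided tests, use Lemma 3.3 with $J=1$ and $\zeta=z(t)/\theta_1$, and pass to a diagonal sequence. ∎

**Remark 3.3.** Near copies must be restricted. With $n/k$ independent blocks of $k$ identical statistics, the $k$-FWER in (a) tends to $1-e^{-\beta}$.

**Remark 3.4.** Part (b) also applies to the stepdown procedure that uses (1) with $k=1$, since those critical values are smaller. For $\gamma>0$, we have $\gamma\text{-FDP}\le\gamma\text{-kFDP}+\Pr(R<k/\gamma)$. Suppose $D(\rho)=o(n_1)$, $n_1=o(n)$, and $R\ge cn_1$ with probability tending to one for some $c>0$. Choosing $k=\lfloor\gamma cn_1\rfloor$ shows that the ordinary $\gamma$-FDP is asymptotically at most $\Psi(\beta)$.

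If the false null $p$-values are independent of the true ones, conditions on $n_1$ and on power can be dropped. The following procedure rejects everything that the Lehmann–Romano stepdown proced rejects.

**Theorem 3.3.** *Fix $\rho<1$, $\alpha<1/2$ and $0<\beta<\beta^*(\alpha)$. There is $\delta>0$, depending only on these numbers, with the following property. For any $n$, $\gamma$ and $D\ge D(\rho)$, put $b_i=\lfloor\gamma i\rfloor+1$ and*
$$\alpha_i=\max\Big\{\frac{\alpha b_i}{n+b_i-i},\ \min\Big(\frac{\beta b_i}{n},\delta\Big)1(b_i\ge D/\delta)\Big\}.$$
*If the vectors of true and false null $p$-values are independent, the stepdown procedure with these critical values has $\gamma\text{-FDP}\le\alpha$.*

**Proof.** We first find $\delta$ such that
$$\Pr\{V(t)\ge b\}\le\alpha\quad\text{whenever } t\le\delta,\ \ b\ge D(\rho)/\delta,\ \ nt\le\beta b.\tag{5}$$
If no such $\delta$ existed, there would be a sequence of violations with $n_0=n$, $t\to0$ and $b/D(\rho)\to\infty$. Markov's inequality would force $nt>\alpha b$, so that $nt/D(\rho)\to\infty$. Since $V(t)\ge b$ implies $N(t)\ge1/\beta$, and $\Psi(\beta)<\alpha$, this contradicts Theorem 3.1(iii).

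The rest follows the conditioning argument of Lehmann and Romano (2005). Condition on the false null $p$-values, and let $S(t)$ be the number of them at most $t$. Let $i$ be the smallest index with $i-S(\alpha_i)>\gamma i$. If $V>\gamma R$, then $i$ exists and $i\le R$. In that case $P_{(i)}\le\alpha_i$, and so $V(\alpha_i)\ge b_i$.

Minimality of $i$ gives $S(\alpha_i)\ge i-b_i$, whence $n_0\le n+b_i-i$. If $\alpha_i$ equals the first term of the maximum, Markov's inequality gives $\Pr\{V(\alpha_i)\ge b_i\}\le\alpha$. Otherwise (5) gives the same bound. ∎

#### 3.1.3. When no improvement is possible

Theorem 3.2(b) needs only a bounded range of $\log t$. Over a long range, $N(t)$ can imitate a continuous martingale, for which the Markov-type maximal inequality is sharp.

**Theorem 3.4.** *Fix $\gamma,\beta\in(0,1)$ and $c>0$. Suppose $k\ge1$, $k/n\to0$, $n_1/n\to0$ and $n_1/k\ge(n/k)^c$. There are models with $\max_{j\ne l}|\rho_{jl}|\to0$ in which both procedures based on (1) have*
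$$\liminf\gamma\text{-kFDP}\ge\beta.$$
*For one-sided tests the correlations can be taken nonnegative, and the $\gamma$-kFDP then tends to $\beta$.*

**Proof.** Fix $h>h'>1/\beta$ and $\epsilon>0$. A geometric Brownian martingale started at one exceeds $h$ with probability $1/h$. For small $a$ and large $J$, we therefore have $\Pr(\max_je^{S_j}>h)>1/h-\epsilon$. By Lemma 3.3, there is a model (3) with $1-\theta_1^2<c$ and
$$\Pr\Big\{\max_jM(\theta_j)>h\Big\}>1/h-\epsilon.$$

Take $\zeta=z(k/n)$, and define $t_j$ by $z(t_j)=\theta_j\zeta$. Then $t_j=(k/n)^{\theta_j^2+o(1)}$, so $nt_j/k\to\infty$ and $nt_j/n_1\to0$. Apply (4) and Theorem 3.1(i). With probability at least $1/h-\epsilon-o(1)$, some $t\in\{t_1,\dots,t_J\}$ satisfies
$$N(s)\ge h'\quad\text{for all }s\in[(1-\gamma)t,t],\qquad k\le b:=V(t)\le\gamma n_1.$$

On this event, choose the false null $p$-values as a function of the true ones, as in Su (2018). Set $S=\lceil(1-\gamma)b/\gamma\rceil-1$ of them to zero and the rest to one. Off the event, set them all to one.

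For $1\le u\le b$, put $w=(1-\gamma)b+\gamma(u-1)$. Then $w>u-1$ and $\alpha_{S+u}(\beta)\ge\beta w/n$. We claim that $V(\beta w/n)\ge u$ for large $n$. This is clear if $\beta w/n\ge t$. Otherwise, $b\ge h'n_0t$ and $n_0/n\to1$ imply $\beta w/n\ge(1-\gamma)t$. Then
$$V(\beta w/n)\ge h'\beta w\,n_0/n\ge w>u-1,$$
which proves the claim.

The stepdown procedure therefore passes its first $S+b$ steps, and the stepup procedure rejects at least as much. Both reject exactly $S$ false nulls and at least $b\ge k$ true nulls. So $\mathrm{FDP}\ge b/(S+b)>\gamma$. Let $h\downarrow1/\beta$ and $\epsilon\downarrow0$ along a diagonal sequence. The last assertion follows from Remark 2.2. ∎

**Remark 3.5.** Theorems 3.2 and 3.4 show when a large $k$ pays. The best constant for the stepdown procedure is $\beta^*(\alpha)$ when $n_1=O(k)$. Under the conditions of Theorem 3.4 it is at most $\alpha$, however weak the correlations are. In the latter regime, and under the positive dependence condition of Guo, He and Sarkar (2014), the level in their stepup procedure cannot be raised.

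### 3.2. Procedures based on the smallest eigenvalue

Suppose now that $\Sigma-\sigma^2I$ is positive semidefinite, with $0<\sigma\le1$, and put $r=1-\sigma^2$. We can write
$$Z_j=Y_j+\sigma\varepsilon_j,$$
where $Y$ is centered Gaussian with variances $r$, and the $\varepsilon_j$ are independent standard normals, independent of $Y$. This includes factor models with any number of factors and communalities at most $r$.

#### 3.2.1. Finite-sample control

Let $\ell(t,y)=-\log\Pr(\widehat P_j>t\mid Y_j=y)$. Write $\omega=\exp$ for one-sided tests and $\omega=\cosh$ for two-sided tests.

**Lemma 3.4.** *If $z=z(t)\ge2/\sigma$, then for all $y$,*
$$\ell(t,y)\le1.06\,\sigma^{-1}(1+z^{-2})\,t\,\omega(zy)\,e^{-rz^2/2}.$$

Fix $0<t_1\le t_2$ with $z(t_2)\ge2/\sigma$, and define
$$\kappa=\frac{1.06}{\sigma}\Big(1+\frac1{z(t_2)^2}\Big)\Big(1+\{z(t_1)-z(t_2)\}\sqrt{\frac r{2\pi}}\Big).$$

**Theorem 3.5.** *For any finite collection of thresholds $\tau_l\in[t_1,t_2]$ and integers $b_l$,*
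$$\Pr\{V(\tau_l)\ge b_l\text{ for some }l\}\le\Pr\big\{\Pi(\kappa n\tau_le^{\xi_+^2/2})\ge b_l\text{ for some }l\big\}.\tag{6}$$
*In particular, take $t_1=\beta k/n$. The stepup or stepdown procedure with critical values $\min\{\beta g(i)/n,\ t_2\}$ satisfies, for all $n$, $n_1$ and $\theta\in(\beta\kappa,1)$,*
$$\gamma\text{-kFDP}\le\Psi(\beta\kappa/\theta)+(\theta e^{1-\theta})^k.\tag{7}$$

**Proof.** Given $Y$, the $\widehat P_j$ are independent. Each has the law of the first point of a Poisson process with mean function $\ell(\cdot,Y_j)$. Counting all points of these processes shows that $V(t)$ is dominated, simultaneously in $t$, by $\Pi\{\sum_j\ell(t,Y_j)\}$.

Let $Q$ be the average over $j$ of
$$\sup_{z(t_2)\le z\le z(t_1)}\exp(zY_j-rz^2/2).$$
For two-sided tests, average also over the two signs of $Y_j$. For $a_1\le a_2$, integration over $\xi<a_1$, $a_1\le\xi\le a_2$ and $\xi>a_2$ gives
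$$E\sup_{a_1\le a\le a_2}e^{a\xi-a^2/2}=1+\frac{a_2-a_1}{\sqrt{2\pi}}.$$
So $EQ$ is the last factor in $\kappa$. Lemma 3.4 then gives
$$\sum_j\ell(t,Y_j)\le\kappa nt\,Q/EQ\qquad(t_1\le t\le t_2).$$
The variable $\log Q$ is a convex function of $Y$. By Lemma 3.2, $Q/EQ$ is stochastically smaller than $e^{\xi_+^2/2}$. This proves (6).

An error of either procedure implies that $V(\min\{\beta b/n,t_2\})\ge b$ for $b=g(R)\ge k$. Apply (6). Outside an event of probability $\Psi(\beta\kappa/\theta)$, we have $\beta\kappa e^{\xi_+^2/2}\le\theta$. It remains to bound $\Pr\{\sup_{b\ge k}\Pi(\theta b)/b\ge1\}$. The sequence $\Pi(\theta b)/b$ is a reverse martingale. Doob's inequality, applied to $\theta^{-k\Pi(\theta b)/b}$, gives the bound $(\theta e^{1-\theta})^k$. ∎

**Remark 3.6.** The right side of (6) depends on $\Sigma$ only through $\sigma$. It can be used to calibrate any critical values in $[t_1,t_2]$, including those for $k=1$. The envelope $e^{\xi_+^2/2}$ also underlies the one-factor examples of Lei (2026).

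#### 3.2.2. A fixed number of false rejections

Under the eigenvalue bound, the least favorable law can be identified for fixed $k$ as well.

**Lemma 3.5.** *Let $k\ge1$ and $\mu>0$, and let $\Lambda$ be as in Theorem 3.1(ii) and independent of $\Pi$. Then*
$$\Pr\{\Pi(\mu\Lambda)\ge k\}\le\Psi_k(\mu):=\sup_{a\ge0}\Pr\{\Pi(\mu e^{a\xi-a^2/2})\ge k\}.$$

**Theorem 3.6.** *Fix $k\ge1$, $\mu>0$ and $\sigma\in(0,1)$. Over all models in which the smallest eigenvalue of $\Sigma$ is at least $\sigma^2$, the supremum of the $k$-FWER of the threshold $\mu/n$ tends to $\Psi_k(\mu)$. For one-sided tests, the limit is unchanged if only equicorrelated models are allowed.*

**Proof.** Take $n_0=n$ and $t=\mu/n$, and put $\pi_j=\Pr(\widehat P_j\le t\mid Y)$. The expectation $E\pi_j^2$ is the probability that two normal statistics with correlation $r<1$ are both significant at level $t$. This is $o(t)$, so $E\sum_j\pi_j^2\to0$. By Le Cam's inequality, the total variation distance between the laws of $V(t)$ and $\Pi(\sum_j\pi_j)$ tends to zero.

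Now make $n$ copies of each $Z_j$, keeping $Y_j$ and drawing new noise for each copy. The resulting $n^2$ statistics have absolute correlations at most $r$, and $n^2t\to\infty$. Theorem 3.1 therefore applies to them. Their normalized count differs from $\mu^{-1}\sum_j\pi_j$ by an error with mean square at most $1/(n\mu)$. Every subsequential limit law of $\mu^{-1}\sum_j\pi_j$ is thus as in Theorem 3.1(ii), and Lemma 3.5 gives the upper bound.

For the lower bound, apply the same Poisson approximation to (3), conditionally on $W$, and use (4). Take $T=1$ for one-sided tests. For two-sided tests, use Lemma 3.3 with $J=1$. These models eventually satisfy the eigenvalue bound. ∎

## 4. Numerical comparisons

The values in this section are direct evaluations of the formulas above. Table 1 compares the Lehmann–Romano constant $\alpha$ with the optimal constant $\beta^*(\alpha)$. Its last column is the worst-case limiting error rate of the Lehmann–Romano procedures under the conditions of Theorem 3.2.

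**Table 1.** *The optimal constant and the conservativeness of existing procedures*

| $\alpha$ | $\beta^*(\alpha)$ | $\beta^*(\alpha)/\alpha$ | $\Psi(\alpha)$ |
|---|---|---|---|
| 0.01 | 0.0668 | 6.7 | 0.0012 |
| 0.05 | 0.2585 | 5.2 | 0.0072 |
| 0.10 | 0.4399 | 4.4 | 0.0159 |
| 0.20 | 0.7018 | 3.5 | 0.0364 |

For $\gamma=0.1$ and $\alpha=0.05$, the slope of the critical values rises from $0.005/n$ to about $0.026/n$.

The constant $\beta^*(\alpha)$ is a limit and should not be treated as exact. For one-sided equicorrelated tests with $k/n$ fixed and $n\to\infty$, the worst $k$-FWER at threshold $t<k/n<1/2$ is $\bar\Phi\big(\sqrt{z_t^2-z_{k/n}^2}\big)$. At $k/n=10^{-3}$ and $t=0.2585\,k/n$, this is $0.057$.

Theorem 3.5 gives exact guarantees. Take two-sided tests with $n=10^5$, $k=100$, $\sigma^2=0.8$, $t_2=0.01$ and $\beta=0.1$. Then $\kappa<1.69$, and (7) with $\theta=0.7$ is below $0.05$. Until they reach $t_2$, the critical values are about twice those of (1) with $\beta=0.05$. This holds for every such $\Sigma$ and every configuration of false nulls.

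## 5. Concluding remarks

For Gaussian tests without large groups of near copies, all forms of dependence act on the tail count in the same way. They multiply it by one random factor whose logarithm is a convex function of a normal variable. This identifies the least favorable law and the optimal critical values, and shows when the $\gamma$-kFDP permits more rejections.

Several questions remain open. Theorem 3.1 comes with no useful rate, so the constant $\delta$ in Theorem 3.3 is not explicit. The explicit guarantees of Theorem 3.5 require an eigenvalue bound and lose the factor $\kappa$. The optimal constant is not determined between the regimes of Theorems 3.2 and 3.4. Finally, nothing here proves the exact two-sided Simes inequality for every correlation matrix.

## Appendix

**Proof of Lemma 3.1.** The argument exposes most of $G$ and then removes the principal components of the statistics that are close to the threshold. It resembles principal factor approximation [Fan, Han and Gu (2012)], except that the factors are random. The emergence of an exponential profile parallels the theory of quasi-stationary particle systems [Ruzmaikina and Aizenman (2005), Arguin and Aizenman (2009)].

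Write $\|h\|=\int|h(x)|e^{-x}dx$. Subtracting a multiple of $1_{[0,\infty)}$, we may assume $\int h(x)e^{-x}dx=0$. By (2), $E|\eta(h)|\le2\|h\|$. By approximation, we may also assume that $h$ is smooth with compact support. Then
$$\psi(x)=e^x\int_x^\infty h(y)e^{-y}dy$$
is smooth with compact support, and $h=\psi-\psi'$. We must show that $\eta(h)\to0$ in probability.

Fix positive constants $s$, $B$, $K$ and $\epsilon$, to be chosen in that order. Write
$$G=(1-s/z^2)^{1/2}G'+(\sqrt s/z)G'',$$
with $G'$ and $G''$ independent standard Gaussian vectors. Then $X_j=x_j+\sqrt s\,W_j$, where $x_j$ is a function of $G'$ and $W_j=\langle v_j,G''\rangle$.

Given $X_j=x$, the variable $W_j$ is normal with mean $\sqrt s(1+x/z^2)$ and variance $1-s/z^2$. Let $F(x,w)$ be piecewise continuous, compactly supported in $x$, and of at most linear growth in $w$. Then (2) gives
$$\frac1\mu\sum_jEF(X_j,W_j)\to\int EF(x,\sqrt s+\xi)\,e^{-x}dx.\tag{8}$$

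*Step 1: localization.* Let $\mathcal J=\{j:|x_j|\le B\}$, which is determined by $G'$. By (8), the terms of $\eta(h)$ with $j\notin\mathcal J$ have expected absolute sum at most $e_B+o(1)$, where
$$e_B=\int|h(x)|\Pr(|x-s-\sqrt s\,\xi|>B)\,e^{-x}dx.$$
For fixed $s$, $e_B\to0$ as $B\to\infty$.

By independence,
$$\Pr(|x_j|\le B)\Pr(\sqrt s|W_j|\le1)\le\Pr(|X_j|\le B+1).$$
Hence $E|\mathcal J|\le C_{s,B}\,\mu$ for a constant $C_{s,B}$. The event $\Omega=\{|\mathcal J|\le K\mu\}$ is determined by $G'$ and has probability at least $1-C_{s,B}/K$. From now on we work on $\Omega$.

*Step 2: removing the principal components.* The matrix $C=\mu^{-1}\sum_{j\in\mathcal J}v_jv_j^{\top}$ has trace at most $K$. Let $P$ be the orthogonal projection onto its eigenvectors with eigenvalues above $\epsilon$. Its rank is at most $K/\epsilon$. Put
$$u_j=(I-P)v_j,\qquad \mathcal F=\sigma(G',PG''),\qquad A=\frac1\mu\sum_{j\in\mathcal J}h(X_j).$$
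Given $\mathcal F$, the vector $(I-P)G''$ is standard Gaussian on the range of $I-P$. For a unit vector $e$ in that range, the Cauchy–Schwarz inequality gives
$$\Big|\frac1\mu\sum_{j\in\mathcal J}h'(X_j)\langle v_j,e\rangle\Big|\le\sup|h'|\,\sqrt K\,(e^\top Ce)^{1/2}\le\sup|h'|\sqrt{K\epsilon}.$$
The Gaussian Poincaré inequality therefore yields
$$\operatorname{Var}(A\mid\mathcal F)\le sK\epsilon\sup|h'|^2.\tag{9}$$

*Step 3: most statistics keep some residual variance.* Let $\lambda=(1-\rho)/4$ and $\mathcal J_0=\{j\in\mathcal J:|u_j|^2<\lambda\}$. The unit ball of the range of $P$ can be covered by at most $(1+2/\sqrt\lambda)^{K/\epsilon}$ balls of radius $\sqrt\lambda$. If $j,l\in\mathcal J_0$ have projections in the same ball, then
$$|v_j-v_l|^2=|Pv_j-Pv_l|^2+|u_j-u_l|^2<8\lambda=2(1-\rho).$$
Thus $\langle v_j,v_l\rangle>\rho$, and each ball accounts for at most $D(\rho)$ indices. It follows that
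$$|\mathcal J_0|/\mu\le(1+2/\sqrt\lambda)^{K/\epsilon}D(\rho)/\mu\to0.$$
The terms in $\mathcal J_0$ contribute $o(1)$ to $E(A\mid\mathcal F)$.

*Step 4: integration by parts.* Let $j\in\mathcal J\setminus\mathcal J_0$, and put $U_j=\langle u_j,G''\rangle$. Given $\mathcal F$, we have $U_j\sim N(0,|u_j|^2)$, and $X_j-\sqrt s\,U_j$ is fixed. Since $h=\psi-\psi'$, Stein's identity gives
$$E\{h(X_j)\mid\mathcal F\}=E\Big[\psi(X_j)\Big(1-\frac{U_j}{\sqrt s\,|u_j|^2}\Big)\,\Big|\,\mathcal F\Big].$$

Given $G'$, we have $U_j=|u_j|^2W_j+R_j$, where $R_j$ is centered normal, independent of $W_j$, and has variance at most $|u_j|^2$. The variable $X_j$ is a function of $G'$ and $W_j$. As $|u_j|^2\ge\lambda$, we obtain
$$E\Big[\frac{1_\Omega}\mu\sum_{j\in\mathcal J\setminus\mathcal J_0}\big|E\{h(X_j)\mid\mathcal F\}\big|\Big]\le\frac1\mu\sum_jE\Big[|\psi(X_j)|\Big(\Big|1-\frac{W_j}{\sqrt s}\Big|+\frac1{\sqrt{s\lambda}}\Big)\Big].$$
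By (8), the right side has a limit no larger than $2\|\psi\|/\sqrt{s\lambda}$.

Combining the four steps,
$$\limsup E\min\{|\eta(h)|,1\}\le\frac{2\|\psi\|}{\sqrt{s\lambda}}+e_B+\frac{C_{s,B}}K+\sqrt{sK\epsilon}\,\sup|h'|.$$
Choose $s$ large, then $B$ large, then $K$ large, and then $\epsilon$ small. The right side becomes arbitrarily small. ∎

**Proof of Lemma 3.2.** Ehrhard's (1983) inequality states that, for convex sets $A_0,A_1$, the standard Gaussian measure $\nu$ and $0\le\theta\le1$,
$$\Phi^{-1}\{\nu((1-\theta)A_0+\theta A_1)\}\ge(1-\theta)\Phi^{-1}\{\nu(A_0)\}+\theta\,\Phi^{-1}\{\nu(A_1)\}.$$
Apply it to $A_i=\{X\le X^*(x_i)\}$, which has measure at least $\Phi(x_i)$. By convexity, $X\le(1-\theta)X^*(x_0)+\theta X^*(x_1)$ on $(1-\theta)A_0+\theta A_1$. That set has measure at least $\Phi((1-\theta)x_0+\theta x_1)$, which proves (a).

For (b), let $a$ be the slope of a supporting line of $f$ at $x$. Then
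$$1\ge Ee^{f(x)+a(\xi-x)}=e^{f(x)-ax+a^2/2}\ge e^{f(x)-x^2/2}.$$
For $x<0$, use $f(x)\le f(0)\le0$. ∎

**Proof of Lemma 3.3.** The construction is modeled on the lognormal fluctuations of high-temperature spin glasses [Aizenman, Lebowitz and Ruelle (1987)]. Take $\omega=\exp$ for nonnegative entries and $\omega=\cosh$ for a symmetric list. For $x>0$ and an integer $B$, let $L=\lfloor a^2B/(\omega(x)-1)\rfloor$. With independent standard normal $W_{lb}$, define
$$M_{x,B}(\theta)=\prod_{l=1}^L\Big\{\frac1B\sum_{b=1}^B\omega(\theta\sqrt x\,W_{lb})\,e^{-\theta^2x/2}\Big\}.$$
Expanding the product shows that $M_{x,B}$ has the form (4). Each vector in its list selects one $b$ for every $l$, together with a sign when $\omega=\cosh$. A product of independent functions of this kind again has the form (4).

Each summand has mean one and variance $\omega(x\theta^2)-1$. Hence $EM_{x,B}(\theta)=1$ and
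$$\operatorname{Var}M_{x,B}(\theta)\le\exp\Big\{a^2\,\frac{\omega(x\theta^2)-1}{\omega(x)-1}\Big\}-1.\tag{10}$$
For fixed $\theta<1$, this tends to zero as $x\to\infty$, uniformly in $B$.

Now fix $x$, put $\theta=1$, and write the $l$th factor as $1+\Delta_l$. As $B\to\infty$, the central limit theorem gives $\sum_l\Delta_l\to a\xi$ in distribution. Also $\sum_lE\Delta_l^4=O(1/B)$, so $\max_l|\Delta_l|\to0$ and $\sum_l\Delta_l^2\to a^2$ in probability. Therefore $M_{x,B}(1)\to e^{a\xi-a^2/2}$ in distribution.

Fix $\delta>0$. We choose independent functions $M_j=M_{x_j,B_j}$ and numbers $\theta_j$ for $j=1,\dots,J$ in turn.

1. By (10), choose $x_j$ so that $\operatorname{Var}M_j(\theta_i)<\delta$ for all $i<j$, whatever $B_j$ is.
2. Choose $B_j$ so that the law of $M_j(1)$ is within Prokhorov distance $\delta$ of that of $e^{a\xi-a^2/2}$.
3. By continuity in $\theta$, choose $\theta_j\in(\theta_{j-1},1)$ so that $\Pr\{|M_i(\theta_j)-M_i(1)|>\delta\}<\delta$ for all $i\le j$.

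Let $M=\prod_iM_i$. All factors are nonnegative with mean one, and so they are tight. As $\delta\to0$, we get $M(\theta_j)-\prod_{i\le j}M_i(1)\to0$ in probability for each $j$. The $M_i(1)$ are independent and asymptotically lognormal, which proves the lemma. ∎

**Proof of Lemma 3.4.** For $\lambda\ge2$ and all $x$,
$$e^{-(x-\lambda)^2/2}/\Phi(x)\le1/\Phi(1.9)<1.03.\tag{11}$$
This is clear for $x\ge1.9$. For $x<1.9$, the left side is increasing, because $x+\phi(x)/\Phi(x)$ is increasing and is below $2$ at $x=1.9$.

By (11), $\phi(x)/\Phi(x)\le1.03\,e^{\lambda^2/2-\lambda x}/\sqrt{2\pi}$. Take $\lambda=\sigma z$ and integrate over $x>(z-y)/\sigma$. Using $\phi(z)/z\le(1+z^{-2})\bar\Phi(z)$, we obtain
$$\ell_+(y):=-\log\Phi\Big(\frac{z-y}\sigma\Big)\le\frac{1.03}\sigma(1+z^{-2})\,\bar\Phi(z)\,e^{zy-rz^2/2}.$$
This proves the one-sided case.

For two-sided tests, assume $y\ge0$ by symmetry, and let $x\ge z$. The density of $|y+\sigma\xi|$ at $x$ is at most $(1+e^{-2zy})\,\sigma^{-1}\phi((x-y)/\sigma)$. Its distribution function is
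$$\Phi\Big(\frac{x-y}\sigma\Big)-\Phi\Big(\frac{-x-y}\sigma\Big)\ge\Big(1-\frac{\bar\Phi(2)}{\Phi(2)}\Big)\Phi\Big(\frac{x-y}\sigma\Big).$$
Indeed, the ratio of the second term on the left to the first decreases in $y$, by log-concavity of $\Phi$, and $x/\sigma\ge2$.

Integrating the density divided by the distribution function over $x>z$ gives
$$\ell(t,y)\le1.024\,(1+e^{-2zy})\,\ell_+(y).$$
The claim follows from $t=2\bar\Phi(z)$ and $1.024\times1.03<1.06$. ∎

**Proof of Lemma 3.5.** Let $T(x)=\Pr\{\Pi(\mu x)\ge k\}$. The case $\Lambda=0$ is trivial. For $k=1$, $T$ is increasing and concave, and Jensen's inequality gives the result with $a=0$.

Let $k\ge2$ and $\Lambda=e^{f(\xi)}$. Approximate $f$ from below by maxima of finitely many supporting lines, add a small positive slope, and add a constant to make the mean one. Since $T$ is bounded, continuous and increasing, it suffices to treat the resulting functions. So assume that $f$ is convex and piecewise linear with positive slopes, and that $Ee^{f(\xi)}=1$. If $f$ is affine, there is nothing to prove.

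The derivative $T'(x)$ is proportional to $x^{k-1}e^{-\mu x}$. For $0<c<\max T'$, the equation $T'=c$ has two roots $x_1<x_2$. Let $y_i=f^{-1}(\log x_i)$, and let $L_c$ be the affine function that agrees with $f$ at $y_1$ and $y_2$.

As $c\uparrow\max T'$, every limit of $L_c$ is a supporting line of $f$. Hence $Ee^{L_c(\xi)}<1$ for $c$ near $\max T'$. As $c\downarrow0$, we have $y_1\to-\infty$ and $y_2\to\infty$. The extreme slopes of $f$ differ, so $L_c(0)\to\infty$ and $Ee^{L_c(\xi)}\to\infty$. By continuity, some $c$ gives $Ee^{L_c(\xi)}=1$. For that $c$, we have $L_c(y)=ay-a^2/2$ with $a>0$.

The function $T(x)-cx$ decreases on $[0,x_1]$, increases on $[x_1,x_2]$ and decreases on $[x_2,\infty)$. Convexity of $f$ gives
$$e^{L_c}\le e^f\le x_1\ \text{ on }(-\infty,y_1],\qquad x_1\le e^f\le e^{L_c}\le x_2\ \text{ on }[y_1,y_2],\qquad x_2\le e^{L_c}\le e^f\ \text{ on }[y_2,\infty).$$
In all three cases, $T(e^f)-ce^f\le T(e^{L_c})-ce^{L_c}$. Taking expectations gives $ET(\Lambda)\le ET(e^{a\xi-a^2/2})$. ∎
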